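\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Density of Irregular Shearlet Frames]{Irregular Shearlet Frames: A Short Proof of the Necessary Density Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kittipoom, Kutyniok, and Lim proved that the parameter set of a weighted shearlet system with an upper frame bound has finite upper density, and that the parameter set of a shearlet frame with the Weak Homogeneous Approximation Property (HAP) has positive lower density. Their argument passes through a covering of the shearlet group, a comparison theorem, and the density of a reference frame.

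We show that each of the two statements follows, under the same hypotheses, from a single volume estimate. As complements, we give a short proof of the HAP for a class of generators larger than theirs, and an example showing that the HAP cannot be omitted from the second statement.
\end{abstract}

\maketitle

\section{Introduction}

Shearlets represent a function of two variables by coefficients indexed by scale, direction, and position. A discrete shearlet system keeps only countably many of these indices, and one would like to know which selections allow stable reconstruction. Too many indices in one region should destroy the upper frame bound, and too few should destroy the lower one.

The main theorem of Kittipoom, Kutyniok, and Lim \cite[Thm.~5.1]{KKL11} makes this precise in terms of a density on the shearlet group. The purpose of this note is to prove that theorem in a few lines, directly from the definitions.

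\subsection{Shearlet Systems and Frames}

For $a>0$ and $s\in\RR$, put
\[
A_a=\begin{pmatrix} a&0\\0&\sqrt a\end{pmatrix},
\qquad
S_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
Following \cite{KKL11}, the \emph{shearlet group} $\bS$ is $\RR^+\times\RR\times\RR^2$ with the product
\begin{equation}\label{eq:law}
(a,s,t)(a',s',t')=(a'a,\;s'+s\sqrt{a'},\;t'+S_{s'}A_{a'}t).
\end{equation}
It acts on $L^2(\RR^2)$ by the strongly continuous unitary representation
\[
\sigma(a,s,t)\psi=a^{3/4}\psi(S_sA_a\,\cdot\,-t).
\]
We will mostly denote elements of $\bS$ by single letters. A generator $\psi\in L^2(\RR^2)$, a discrete (hence countable) set $\Lambda\subset\bS$, and a weight $w:\Lambda\to\RR^+$ determine the \emph{weighted shearlet system}
\[
\cSH(\psi,\Lambda,w)=\{w(\lambda)^{1/2}\sigma(\lambda)\psi:\lambda\in\Lambda\}.
\]
Here and below, $w$ is dropped from the notation when $w\equiv1$. The system is a \emph{frame} if there are $0<A\le B<\infty$ with
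\[
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}w(\lambda)|\ip{f}{\sigma(\lambda)\psi}|^2\le B\|f\|_2^2
\quad\text{for all } f\in L^2(\RR^2),
\]
and it has the \emph{upper frame bound} $B$ if the second inequality holds.

\subsection{Density Conditions: Earlier Work}

Ramanathan and Steger \cite{RS95} obtained density conditions for Gabor frames by combining the Homogeneous Approximation Property (HAP) with a comparison against a reference system; see also \cite{CDH99}. Density conditions for wavelet frames followed in \cite{HK03,SZ04,HK07}.

The proof in \cite{KKL11} belongs to this line of work. For the upper density, it bounds the weighted number of parameters in small boxes, and then passes to large boxes by constructing a covering of $\bS$ and counting its overlaps \cite[Lem.~2.6, Prop.~2.7]{KKL11}. For the lower density, it proves a comparison theorem by estimating the trace of a product of projections \cite[Thm.~4.4]{KKL11}. It then invokes the existence of a regular shearlet frame and computes the density of that frame \cite[Prop.~6.2]{KKL11}.

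Gr\"ochenig \cite{Gro08} gave a concise version of the comparison method for general locally compact groups, which still needs the trace estimate and a reference frame. Later density theorems such as those of \cite{CV22,PV24} are sharper, but concern unimodular groups, and $\bS$ is not unimodular. Enstad and van Velthoven \cite{EV26} relate frame bounds to a covolume on groups that need not be unimodular. They use invariant measures on the hull of the parameter set, which is assumed from the outset to be separated and relatively dense.

\subsection{Main Contributions}

Our proof of the density theorem (Theorem~\ref{theo:main}) has one step for each assertion. For the upper density, we integrate the upper frame inequality over a large box. For the lower density, we observe that a unit vector cannot be approximated from the span of the empty set. The Weak HAP therefore puts a parameter in every box of a certain size, and comparing volumes finishes the proof. No overlap count, trace estimate, or reference frame is needed, and neither is the square-integrability of $\sigma$.

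The individual ingredients are familiar, and our contribution is to show that they suffice. Integrating a frame inequality is a classical device; see \cite{EV26} and the references there. Replacing a point by an integral over a neighborhood of it occurs in \cite[Lem.~1]{Gro08}. It is well known that frames with localized generators have no arbitrarily large holes, see for instance \cite[Sec.~5]{PV24}, and counting by volume is standard. An inclusion of the type of Lemma~\ref{lem:box} is also used in \cite[Subsec.~4.2]{KKL11}.

We add two complements, neither of which enters the proof of Theorem~\ref{theo:main}. Theorem~\ref{theo:hap} recovers the HAP theorem \cite[Thm.~4.3]{KKL11} without amalgam spaces, for a class that includes compactly supported generators. Proposition~\ref{prop:example} shows that a shearlet frame without the Weak HAP can have lower density zero.

\subsection{Outline}

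Section~\ref{sec:geometry} recalls the shearlet density and proves the one geometric fact we need. The density theorem is proved in Section~\ref{sec:necessary}. Sections~\ref{sec:hap} and~\ref{sec:example} contain the two complements, and a Fourier estimate used in Section~\ref{sec:hap} is proved in Section~\ref{sec:proofs}.

\section{Geometry of the Parameter Space}\label{sec:geometry}

Density compares the number of parameters in a box with the volume of the box. We recall these notions from \cite{KKL11}, and then estimate the product of two boxes.

\subsection{Haar Measure and Density}

Let $d\mu=a^{-1}\,da\,ds\,dt$, which is Lebesgue measure in the coordinates $(\ln a,s,t)$. By \eqref{eq:law}, the Jacobian matrix of a left translation in these coordinates is triangular with ones on the diagonal. Thus $\mu$ is left-invariant, and the boxes
\[
Q_h=[e^{-h/2},e^{h/2})\times[-\tfrac h2,\tfrac h2)\times[-\tfrac h2,\tfrac h2)^2,\qquad h>0,
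\]
satisfy $\mu(gQ_h)=h^4$ for every $g\in\bS$.

\begin{definition}
Let $\Lambda\subset\bS$ be discrete and $w:\Lambda\to\RR^+$. For $K\subset\Lambda$, write $\#_w(K)=\sum_{\lambda\in K}w(\lambda)$. The \emph{upper} and \emph{lower weighted shearlet densities} are
\begin{align*}
\cD^+(\Lambda,w)&=\limsup_{h\to\infty}\,\sup_{g\in\bS}\frac{\#_w(\Lambda\cap gQ_h)}{h^4},\\
\cD^-(\Lambda,w)&=\liminf_{h\to\infty}\,\inf_{g\in\bS}\frac{\#_w(\Lambda\cap gQ_h)}{h^4}.
\end{align*}
\end{definition}

\subsection{Products of Boxes}

Multiplying a large box on the right by a fixed box enlarges it by at most a constant factor.

\begin{lem}\label{lem:box}
For all $h,R>0$, we have $Q_hQ_R\subset Q_{e^Rh+R}$.
\end{lem}

\begin{proof}
Let $(a,s,t)\in Q_h$ and $(a',s',t')\in Q_R$. The numbers $1$, $\sqrt{a'}$, and $\|S_{s'}A_{a'}\|_{\infty\to\infty}\le(1+\frac R2)e^{R/2}$ are all less than $e^R$. Hence each of
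\[
|\ln a'+\ln a|,\qquad |s'+s\sqrt{a'}|,\qquad \|t'+S_{s'}A_{a'}t\|_\infty
\]
is less than $(R+e^Rh)/2$.
\end{proof}

\section{Necessary Density Conditions for Shearlet Frames}\label{sec:necessary}

We first recall the approximation property that appears as a hypothesis \cite[Def.~4.1]{KKL11}, and then prove the theorem.

\subsection{The Homogeneous Approximation Property}

The HAP asks that $\sigma(g)f$ can be approximated using only parameters in a box around $g$, whose size does not depend on $g$.

\begin{definition}\label{def:hap}
Let $\cSH(\psi,\Lambda)$ be a frame for $L^2(\RR^2)$ with canonical dual frame $\{\tilde\psi_\lambda\}_{\lambda\in\Lambda}$. It has the \emph{Weak HAP} if for every $f\in L^2(\RR^2)$ and $\epsilon>0$ there is an $R>0$ such that
\begin{equation}\label{eq:weak}
\dist\big(\sigma(g)f,\;\spann\{\tilde\psi_\lambda:\lambda\in\Lambda\cap gQ_R\}\big)<\epsilon
\quad\text{for all } g\in\bS.
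\end{equation}
It has the \emph{Strong HAP} if the same holds with \eqref{eq:weak} replaced by
\begin{equation}\label{eq:strong}
\Big\|\sigma(g)f-\sum_{\lambda\in\Lambda\cap gQ_R}\ip{\sigma(g)f}{\sigma(\lambda)\psi}\,\tilde\psi_\lambda\Big\|_2<\epsilon
\quad\text{for all } g\in\bS.
\end{equation}
\end{definition}

The Strong HAP clearly implies the Weak HAP.

\subsection{The Density Theorem}

The following statement is \cite[Thm.~5.1]{KKL11}.

\begin{theorem}\label{theo:main}
Let $\psi\in L^2(\RR^2)$ be nonzero, let $\Lambda\subset\bS$ be discrete, and let $w:\Lambda\to\RR^+$.
\begin{itemize}
\item[(i)] If $\cSH(\psi,\Lambda,w)$ has an upper frame bound, then $\cD^+(\Lambda,w)<\infty$.
\item[(ii)] If $\cSH(\psi,\Lambda)$ is a frame for $L^2(\RR^2)$ with the Weak HAP, then $\cD^-(\Lambda)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $g\in\bS$ and $h>0$ be arbitrary.

(i). Let $B$ be an upper frame bound. By unitarity and left-invariance, the number
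\[
c=\int_{\lambda Q_1}|\ip{\sigma(x)\psi}{\sigma(\lambda)\psi}|^2\,d\mu(x)
\]
does not depend on $\lambda\in\bS$. It is positive, because the integrand is continuous and equals $\|\psi\|_2^4$ at $x=\lambda$. If $\lambda\in gQ_h$, then $\lambda Q_1\subset gQ_{eh+1}$ by Lemma~\ref{lem:box}. Therefore
\begin{equation}\label{eq:upper}
\begin{split}
c\,\#_w(\Lambda\cap gQ_h)
&\le\int_{gQ_{eh+1}}\sum_{\lambda\in\Lambda}w(\lambda)|\ip{\sigma(x)\psi}{\sigma(\lambda)\psi}|^2\,d\mu(x)\\
&\le B\|\psi\|_2^2\,(eh+1)^4,
\end{split}
\end{equation}
and so $\cD^+(\Lambda,w)\le e^4B\|\psi\|_2^2/c<\infty$.

(ii). Choose $R$ as in \eqref{eq:weak} for some unit vector $f$ and $\epsilon=1$. Then every box $xQ_R$ contains a point $\lambda\in\Lambda$, since otherwise the corresponding span would be $\{0\}$, which has distance $1$ from $\sigma(x)f$. For this point we have $x\in\lambda Q_R^{-1}$, and if $x\in gQ_h$, then $\lambda\in gQ_{e^Rh+R}$ by Lemma~\ref{lem:box}. Thus the sets $\lambda Q_R^{-1}$ with $\lambda\in\Lambda\cap gQ_{e^Rh+R}$ cover $gQ_h$, and
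\[
h^4\le\mu(Q_R^{-1})\cdot\#(\Lambda\cap gQ_{e^Rh+R}).
\]
Here $0<\mu(Q_R^{-1})<\infty$, as $Q_R^{-1}$ is a relatively compact neighborhood of the identity. Since $e^Rh+R$ takes every value greater than $R$, we obtain $\cD^-(\Lambda)\ge e^{-4R}/\mu(Q_R^{-1})>0$.
\end{proof}

\section{A Class of Generators with the Strong HAP}\label{sec:hap}

To apply Theorem~\ref{theo:main}(ii), one needs generators for which the HAP is automatic. As in \cite{HK07,Gro08,KKL11}, this comes down to a tail estimate for the frame coefficients. By \eqref{eq:upper}, a large box of size $h$ contains $O(h^4)$ parameters, so decay of order $h^{-3}$ outside such a box is enough.

\subsection{The Space $\cB_1$}

We use the convention $\hat f(\eta)=\int f(u)e^{-2\pi iu\cdot\eta}\,du$, and set
\[
\cO=\{\eta\in\RR^2:\eta_1\ne0\},\qquad \omega(\eta)=(1+|\eta|)(1+|\eta_1|^{-1}).
\]

\begin{definition}
The space $\cB_1$ consists of all $\psi\in L^2(\RR^2)$ such that $\hat\psi\in C^3(\cO)$ and $\omega^9\,\partial^\alpha\hat\psi$ is bounded on $\cO$ for each $|\alpha|\le3$.
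\end{definition}

Every $\psi$ in the class $\cB_0$ of \cite[Def.~3.2]{KKL11} satisfies $\hat\psi\in C_c^\infty(\cO)$, so $\cB_0\subset\cB_1$. The space $\cB_1$ also contains $\psi=\partial_1^{12}\theta$ for every Schwartz function $\theta$, since then each $\partial^\alpha\hat\psi$ with $|\alpha|\le 3$ is $\eta_1^9$ times a Schwartz function. In particular, it contains nonzero compactly supported functions.

The next lemma is an instance of the principle that smoothness and vanishing moments give decay of wavelet coefficients, which F\"uhr \cite{Fuh12,Fuh13} developed for general dilation groups. A direct proof is given in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:decay}
Let $\psi\in\cB_1$ and $\hat f\in C_c^\infty(\cO)$. Then there is a constant $C$ such that
\[
|\ip{f}{\sigma(x)\psi}|\le Ch^{-3}\quad\text{for all } h>0 \text{ and } x\in\bS\setminus Q_h.
\]
\end{lem}

\subsection{The Approximation Theorem}

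Combining this decay with \eqref{eq:upper} gives the following result.

\begin{theorem}\label{theo:hap}
If $\psi\in\cB_1$ and $\cSH(\psi,\Lambda)$ is a frame for $L^2(\RR^2)$, then it has the Strong HAP. Consequently, $0<\cD^-(\Lambda)\le\cD^+(\Lambda)<\infty$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be frame bounds, and put
\[
T_R(f)=\sup_{g\in\bS}\Big(\sum_{\lambda\in\Lambda\setminus gQ_R}|\ip{\sigma(g)f}{\sigma(\lambda)\psi}|^2\Big)^{1/2}.
\]
The dual frame has the upper frame bound $1/A$. By the frame expansion of $\sigma(g)f$, the left side of \eqref{eq:strong} is therefore at most $A^{-1/2}T_R(f)$, and it suffices to show that $T_R(f)\to0$ as $R\to\infty$. Each $T_R$ is a seminorm with $T_R(f)\le B^{1/2}\|f\|_2$, so we may restrict to the dense set of those $f$ with $\hat f\in C_c^\infty(\cO)$.

Let $R\ge1$, and split $\bS\setminus gQ_R$ into the shells $g(Q_{2h}\setminus Q_h)$ with $h=2^kR$, $k\ge0$. By \eqref{eq:upper}, such a shell contains $O(h^4)$ points of $\Lambda$. By Lemma~\ref{lem:decay}, each of them contributes $|\ip{f}{\sigma(g^{-1}\lambda)\psi}|^2=O(h^{-6})$. The constants do not depend on $g$, so
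\[
T_R(f)^2\le C\sum_{k\ge0}(2^kR)^{-2}\longrightarrow0\quad\text{as } R\to\infty.
\]
The last assertion now follows from Theorem~\ref{theo:main}.
\end{proof}

\section{A Shearlet Frame with Lower Density Zero}\label{sec:example}

Belti\c t\u a and van Velthoven \cite{BV26} obtained frames of lower density zero for certain unimodular groups by confining the parameters to a closed subgroup. For $\bS$, the same mechanism can be seen in a standard wavelet frame of Shannon type, which uses no shears.

\begin{prop}\label{prop:example}
Let $I=[-\frac12,\frac12)^2$, $E=I\setminus A_4^{-1}I$, and $\hat\psi=\chi_E$, and let
\[
\Lambda=\{(4^j,0,m):j\in\ZZ,\ m\in\ZZ^2\}.
\]
Then $\cSH(\psi,\Lambda)$ is a Parseval frame for $L^2(\RR^2)$ and $\cD^-(\Lambda)=0$. Hence the Weak HAP cannot be omitted from Theorem~\ref{theo:main}(ii).
\end{prop}

\begin{proof}
Let $V_j$ be the space of $L^2$-functions whose Fourier transforms vanish outside $A_4^jE$. Since $E\subset I$, the translates $\psi(\cdot-m)$, $m\in\ZZ^2$, form a Parseval frame for $V_0$. By dilation, the functions $\sigma(4^j,0,m)\psi$, $m\in\ZZ^2$, form one for $V_j$. The sets $A_4^jE$ partition $\RR^2\setminus\{0\}$, so $L^2(\RR^2)=\bigoplus_jV_j$, which proves the first claim.

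Given $h>0$, let $g=(1,he^{h/4},0)$. By \eqref{eq:law}, every point of $gQ_h$ has shear parameter at least $h/2$. Thus $\Lambda\cap gQ_h=\emptyset$, and $\cD^-(\Lambda)=0$.
\end{proof}

\section{Proof of Lemma \ref{lem:decay}}\label{sec:proofs}

Let $x=(a,s,t)$, $M=S_sA_a$, and $\rho=a+a^{-1}+|s|\ge1$. All implied constants below depend only on $f$ and $\psi$. Plancherel's theorem and a change of variables give
\begin{equation}\label{eq:fourier}
\ip{f}{\sigma(x)\psi}=a^{3/4}\int_{\RR^2}G(\eta)e^{2\pi it\cdot\eta}\,d\eta,
\qquad G(\eta)=\hat f(M^T\eta)\overline{\hat\psi(\eta)},
\end{equation}
where $M^T\eta=(a\eta_1,\sqrt a\,(s\eta_1+\eta_2))$. The function $G$ belongs to $C_c^3(\cO)$, and its support has measure $\lesssim(\det M)^{-1}=a^{-3/2}$.

For $\eta\in\supp G$, we have $a|\eta_1|\asymp1$ and $|s\eta_1+\eta_2|\lesssim a^{-1/2}$. Hence
\[
a\lesssim|\eta_1|^{-1},\qquad a^{-1}\lesssim|\eta_1|,\qquad
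|s|\lesssim\frac{|\eta_2|+|\eta_1|^{1/2}}{|\eta_1|},
\]
and so $\rho\lesssim\omega(\eta)$. The entries of $M$ are at most $\rho^{3/2}$ in modulus. The Leibniz rule and the definition of $\cB_1$ therefore yield
\[
\|\partial^\alpha G\|_\infty\lesssim\rho^{9/2}\rho^{-9}=\rho^{-9/2}\quad\text{for } |\alpha|\le3.
\]
We estimate \eqref{eq:fourier} directly if $\|t\|_\infty\le1$. Otherwise we integrate by parts three times in a variable $\eta_i$ with $|t_i|=\|t\|_\infty$. In both cases,
\[
(1+\|t\|_\infty)^3\,|\ip{f}{\sigma(x)\psi}|\lesssim a^{-3/4}\rho^{-9/2}\le\rho^{-3}.
\]
If $x\notin Q_h$, then $\rho\ge h/2$ or $\|t\|_\infty\ge h/2$. Thus $\rho(1+\|t\|_\infty)\ge h/2$, and the lemma follows. \qed

\end{document}
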